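\documentclass[twocolumn,pra,amsmath,amssymb,aps]{revtex4-1}

\newcommand{\me}{m_{\mathrm{eff}}}
\newcommand{\mb}{\overline m_{\mathrm{eff}}}
\newcommand{\kb}{\overline k_{\mathrm{eff}}}
\newcommand{\Oe}{\Omega_{\mathrm{eff}}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Recoil and the Apparent Mass of an Impurity in One-Dimensional Trapped Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the breathing motion of an impurity atom after its coupling to a trapped one-dimensional Bose gas is turned on. Simulations of this motion have been fitted by an oscillator that is lighter than the bare atom, which suggested that the fitted parameters cannot be read from a homogeneous gas. We derive these parameters for large clouds and express them through homogeneous quantities alone. The fitted mass equals the homogeneous polaron mass divided by $\sqrt{1+\kappa}$, where $\kappa$ measures the recoil from phonons emitted while the polaron forms. We calculate $\kappa$ for a sudden quench of a weakly coupled impurity at any boson-boson repulsion, for a sudden quench in a weakly interacting gas of $N$ atoms, where the fitted mass can vanish as $N^{-1/2}$, and for a short ramp, with no expansion in either interaction strength.
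\end{abstract}

\maketitle

\section{Introduction}

An impurity near the center of a trapped Bose gas is often pictured as a single particle on a spring,
\begin{equation}
\overline H=\frac{P^2}{2\mb}+\frac{\kb y^2}{2},
\label{eq:model}
\end{equation}
whose two parameters absorb the influence of the gas. This is the trapped version of the polaron~\cite{landau}. It matters in practice because the size of the impurity cloud can be imaged, and its oscillations are used to infer the polaron mass~\cite{catani,grusdt}.

Mistakidis, Volosniev, Zinner, and Schmelcher~\cite{source} fitted Eq.~(\ref{eq:model}) to simulations of a sudden interaction quench in a weakly interacting gas. The fit required $\mb$ to be below the bare mass $m$, although a homogeneous polaron has a mass $\me>m$. They attributed the deficit to the density profile of the bosons and saw no straightforward way to obtain $\mb$ from a translationally invariant model. A light mass appeared again in Ref.~\cite{prl}, whereas a fit to the mean position of a repulsive impurity gave a value close to $m$~\cite{moving}. We know of no analytic theory of the fitted parameters.

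Here we provide one. Our central result is
\begin{equation}
\mb=\frac{\me}{\sqrt{1+\kappa}},\qquad
\kb=\frac{(1-\nu)k}{\sqrt{1+\kappa}}.
\label{eq:main}
\end{equation}
In this formula $k$ is the bare spring constant and $\nu$ is the number of bosons expelled by a homogeneous polaron. The parameter $\kappa$ is the relative increase of the momentum variance caused by phonons radiated during the switching. A fit that ignores this recoil mistakes the extra momentum for a smaller mass. We derive Eq.~(\ref{eq:main}) and calculate $\kappa$ from the homogeneous gas in three regimes, see Eqs.~(\ref{eq:weakc}), (\ref{eq:large}), and (\ref{eq:ramp}).

Several ingredients come from earlier work. The jolt that accompanies a sudden coupling to a bath is familiar from quantum Brownian motion~\cite{hakim,fleming}. Ballistic spreading of a Bose polaron was obtained in a linearized model with a cutoff~\cite{lampo}, and faster-than-free spreading after a quench was seen in truncated Wigner simulations~\cite{jager}. Ramps were studied in Ref.~\cite{will}. The oscillation frequency of a trapped polaron and its hydrodynamic coupling to phonons are due to Schecter, Gangardt, and Kamenev~\cite{sgk12,sgk16}. What we add is a cutoff-free calculation of the recoil, its relation to the fitted parameters, and its dependence on the size of the cloud and on the protocol.

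The paper is organized as follows. Section~\ref{sec:ham} defines the model and gives an exact bound on the equilibrium mass. Section~\ref{sec:hom} collects the homogeneous quantities. Section~\ref{sec:trap} presents the dynamics in the trap, and Sec.~\ref{sec:sum} concludes. The derivations are given in Appendices~\ref{app:a}--\ref{app:d}. They are asymptotic expansions based on the local density approximation (LDA), the golden rule, and Luttinger-liquid theory. They are not mathematical theorems, and we have not tested them numerically.

\section{Hamiltonian}
\label{sec:ham}

We use the model of Ref.~\cite{source}, with $\hbar=1$:
\begin{align}
H={}&\sum_{i=1}^N h_0(x_i)+h_0(y)+g\sum_{i>j}\delta(x_i-x_j)\nonumber\\
&+c\sum_{i=1}^N\delta(x_i-y).
\label{eq:H}
\end{align}
Here $h_0(x)=-\partial_x^2/(2m)+kx^2/2$, $k=m\Omega^2$, and $y$ is the position of the impurity. Initially $c=0$ and the system is in its ground state. The impurity then occupies a Gaussian $\phi_0$ with $\langle y^2\rangle=\ell^2/2$ and $\langle P^2\rangle=m\Omega/2$, where $\ell=1/\sqrt{m\Omega}$. At $t=0$ the coupling $c>0$ is turned on. Starting from $\phi_0$, the model~(\ref{eq:model}) predicts
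\begin{equation}
\frac{\langle y^2\rangle(t)}{\langle y^2\rangle(0)}=\cos^2\Oe t+\left(\frac{m\Omega}{\mb\Oe}\right)^2\sin^2\Oe t,
\label{eq:fit}
\end{equation}
with $\Oe^2=\kb/\mb$. This relation defines the fitted parameters.

Let $\rho$, $\mu$, and $v$ be the density, the chemical potential, and the sound velocity at the center, with $mv^2=\rho\,\partial\mu/\partial\rho$. We also use $\gamma=mg/\rho$, the Luttinger parameter $K=\pi\rho/(mv)$, and the healing length $\xi=1/(mv)$. Our small parameter is
\begin{equation}
\lambda=\frac{\xi}{\ell}=\sqrt{\frac{\Omega}{mv^2}}.
\end{equation}
The radius of the gas is $R\sim\ell/\lambda$, and $\lambda^2\propto1/N$ at fixed $\rho$ and $g$. Limits are taken at fixed $\Omega t$.

A mass below $m$ cannot describe the system in equilibrium. To see this, let $E_n$ be the excitation energies of $H$ and $a_n=|\langle n|y|0\rangle|^2$. The ground-state variance is $\langle y^2\rangle_0=\sum a_n$, the static response to a force on the impurity is $\chi=2\sum a_n/E_n$, and the $f$-sum rule reads $\sum a_nE_n=1/(2m)$. The Cauchy-Schwarz inequality gives $\langle y^2\rangle_0^2\le\chi/(4m)$ (cf.~\cite{ps}). For the oscillator~(\ref{eq:model}) one has $\chi=1/\kb$ and $\langle y^2\rangle_0^2=1/(4\kb\mb)$. Any oscillator that reproduces both quantities therefore has the mass
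\begin{equation}
\frac{\chi}{4\langle y^2\rangle_0^2}\ge m .
\label{eq:bound}
\end{equation}
This holds exactly for all $N$, $g$, and $c$. It suggests that a light mass originates in the preparation of the state.

\section{Homogeneous Case}
\label{sec:hom}

Without the trap, a slow polaron has the energy $\epsilon+P^2/(2\me)$. The number of bosons it expels is $\nu=\partial\epsilon/\partial\mu$. We also need the momentum distribution of the impurity in the ground state. To order $c^2$ and for $q\ne0$ it is
\begin{equation}
w(q)=\frac{c^2}{2\pi}\int\dd\omega\,\frac{S(q,\omega)}{[\omega+q^2/(2m)]^2},
\label{eq:w}
\end{equation}
where $S$ is the dynamic structure factor, normalized by $\int\omega S\,\dd\omega=\rho q^2/(2m)$. The second moment
\begin{equation}
\sigma_0^2=\int\dd q\,q^2w(q)=2mE_{\mathrm{kin}}
\end{equation}
gives the kinetic energy $E_{\mathrm{kin}}$ of the impurity inside a polaron at rest. It is finite and positive. The natural measure of the coupling is $\alpha=c^2\rho/(mv^3)$.

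For $\gamma\to0$ at fixed $\eta=c/g$ one has $\alpha=\eta^2\sqrt\gamma$. Appendix~\ref{app:a} gives
\begin{equation}
\frac{\me}{m}=1+\frac{2\alpha}{3\pi},\qquad
\nu=\eta+\eta(1-\eta)\frac{\sqrt\gamma}{2\pi},
\label{eq:bog}
\end{equation}
where the mass agrees with Ref.~\cite{parisi}. For $g\to\infty$ and small $c$ the mass is $\me/m=1+\alpha/\pi$. In both of these limits we find
\begin{equation}
\sigma_0^2=mv^2(\me-m).
\label{eq:identity}
\end{equation}
We do not claim Eq.~(\ref{eq:identity}) at intermediate $\gamma$, where Eq.~(\ref{eq:w}) should be used.

Beyond perturbation theory, McGuire's solution~\cite{mcguire} for $g=\infty$ gives, with $z=mc/(2\pi\rho)$,
\begin{equation}
\nu=\frac2\pi\arctan z,\quad
\frac{\me}{m}=\frac{(2/\pi)\,\mathrm{arccot}^2z}{\mathrm{arccot}\,z-z/(1+z^2)}.
\label{eq:mcguire}
\end{equation}
For other couplings $\epsilon$ and $\me$ are available from Refs.~\cite{parisi,volosniev}. At $c=g$ the ground state is that of $N+1$ identical bosons. Hence $\epsilon=\mu$ and $\nu=1$ for every $\gamma$.

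\section{Trapped Case}
\label{sec:trap}

In the trap, $\epsilon$ is evaluated at the local chemical potential $\mu-ky^2/2$. Expanding in $y$, one obtains (cf.~\cite{sgk16})
\begin{equation}
H_{\mathrm{eff}}=\frac{P^2}{2\me}+\frac{(1-\nu)ky^2}{2},
\label{eq:Heff}
\end{equation}
so that $\Oe^2=(1-\nu)k/\me$. We assume $\nu<1$, which for $\gamma\ll1$ means $c<g$.

Suppose that the switching leaves the position unchanged and adds an uncorrelated momentum of zero mean and variance $\sigma^2$. Evolution with $H_{\mathrm{eff}}$ then gives
\begin{equation}
\langle y^2\rangle=\frac{\ell^2}{2}\cos^2\Oe t+\frac{m\Omega/2+\sigma^2}{\me^2\Oe^2}\sin^2\Oe t.
\label{eq:kick}
\end{equation}
Comparison with Eq.~(\ref{eq:fit}) yields Eq.~(\ref{eq:main}) with
\begin{equation}
\kappa=\frac{2\sigma^2}{m\Omega}.
\end{equation}
It remains to establish when Eq.~(\ref{eq:kick}) follows from Eq.~(\ref{eq:H}), and to calculate $\sigma$.

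\subsection{Sudden quench with small $c$}
\label{sec:A}

We keep the mean potential $U(y)=ky^2/2+c\rho(y)$ exactly, where $\rho(y)$ is the density profile of the unperturbed gas, and expand to second order in the coupling to density fluctuations. Appendix~\ref{app:b} shows that for $\lambda\to0$
\begin{equation}
\langle y^2\rangle(t)=\langle y^2\rangle_U(t)+\int\dd q\,w(q)\,Y_q(t)^2 .
\label{eq:halo}
\end{equation}
The first term describes $\phi_0$ evolving in the potential $U$. In the second, $Y_q$ is the classical trajectory in $U$ that starts at the center with momentum $q$. The cloud thus consists of a core and a faint, wide halo. The halo contributes an amount of order $\alpha\ell^2/\lambda^2$. The omitted terms are smaller by a factor that vanishes with $\lambda$.

At order $c^2$ we may insert $Y_q=q\sin(\Omega t)/(m\Omega)$. This gives Eq.~(\ref{eq:kick}) with $\sigma=\sigma_0$. Hence, for any $g>0$,
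\begin{equation}
\kappa=\frac{4E_{\mathrm{kin}}}{\Omega},\qquad
\frac{\mb}{m}\simeq1-\frac{2E_{\mathrm{kin}}}{\Omega}.
\label{eq:weakc}
\end{equation}
The expansion requires $\alpha\ll\lambda^2$. We make three remarks.

{\it i)} The fitted mass is lighter than the bare one, and the deficit is set by a ground-state property of the homogeneous polaron.

{\it ii)} Wherever Eq.~(\ref{eq:identity}) holds,
\begin{equation}
\mb-m\simeq-\frac{mv^2}{\Omega}\,(\me-m).
\end{equation}
The apparent mass shift is the true one, reversed in sign and amplified by $1/\lambda^2$. The true shift itself lies within the error of this formula. For $\gamma\ll1$ the Thomas-Fermi relation $\lambda^{-2}=3N\sqrt\gamma/(4\sqrt2)$ gives $\mb/m\simeq1-\eta^2\gamma N/(2\sqrt2\pi)$. For $g=\infty$ the result is $\mb/m\simeq1-mc^2/(\pi^2\Omega)$.

{\it iii)} The density profile adds a term linear in $c$. In the LDA this term is $-(3/16)c\Omega\,\partial^2\rho/\partial\mu^2$. It vanishes as $1/N$, and it is positive for both small and large $\gamma$.

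\subsection{Sudden quench with small $\gamma$}
\label{sec:B}

In a weakly interacting gas $\alpha$ is small for all $c<g$, and the restriction $\alpha\ll\lambda^2$ can be removed. We take $\gamma\to0$ and $\lambda\to0$ with $\alpha\ln^2\lambda\to0$, and leave $\alpha/\lambda^2$ arbitrary. The one new effect is that a supersonic impurity in the halo can emit a phonon. By the golden rule, an impurity with momentum $|p|>mv(y)$ makes the jump
\begin{equation}
p\to\frac{m^2v(y)^2}{p}\quad\text{at the rate}\quad\Gamma=\frac{mc^2\rho(y)}{|p|},
\label{eq:jump}
\end{equation}
while a subsonic one does not radiate (Appendix~\ref{app:c}). Equation~(\ref{eq:halo}) remains valid if $Y_q^2$ is averaged over these jumps. The resulting description covers all $c<g$ and has no adjustable parameter. It simplifies in two limits.

For $\alpha\ll\lambda^2$ the jumps are rare. Kicks with $q^2/(2m)>(1-\eta)\mu$ carry the impurity out of the gas, and the period of such an orbit depends on $q$. At finite $\eta$ this part of the halo dephases, which no single oscillator can reproduce.

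For $\alpha\gg\lambda^2$ a supersonic impurity jumps before it leaves the central region. If $c<g/2$, it then stays subsonic and inside the gas. The whole halo oscillates with the frequency of the core, and Eq.~(\ref{eq:kick}) is restored with $\sigma^2=b\sigma_0^2$, where
\begin{equation}
b=\frac{27}{32}\ln\frac{1+\sqrt5}{2}-\frac{\sqrt5}{16}\simeq0.266.
\label{eq:b}
\end{equation}
Consequently,
\begin{equation}
\frac{\mb}{m}\simeq\frac{\kb}{(1-\eta)k}\simeq\left(1+\frac{b\,\eta^2\gamma N}{\sqrt2\,\pi}\right)^{-1/2}.
\label{eq:large}
\end{equation}
The one-body fit to $\langle y^2\rangle$ becomes perfect in this limit, yet the fitted mass falls as $N^{-1/2}$. A good fit is therefore no evidence that $\mb$ is an inertial mass.

\subsection{Ramp with arbitrary $c$ and $g$}
\label{sec:C}

Now let the coupling grow during a time $\tau$ of order $\ell/v$. Such a ramp is slow on the scale $\xi/v$ of the gas and sudden on the scale $1/\Omega$ of the trap. We describe it by $\nu(t)=\nu f(t/\tau)$, where $\nu(t)$ is the homogeneous value at the coupling $c(t)$, $f(0)=0$, and $f(1)=1$. We assume that
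\begin{equation}
I=\int_0^\infty\dd x\,x|F(x)|^2,\quad F(x)=\int_0^1\dd s\,f'(s)e^{ixs}
\end{equation}
is finite. For example, $f=3s^2-2s^3$ has $I=9$.

Only long phonons are emitted, so no expansion in $c$ or $g$ is needed. Appendix~\ref{app:d} shows that for $\lambda\to0$ the polaron evolves with the Hamiltonian~(\ref{eq:Heff}) from the mixed state
\begin{align}
\varrho(y,y')&=\phi_0(y)\phi_0(y')\,e^{-G(y-y')},\label{eq:state}\\
G(d)&=\frac{\nu^2}{2K}\int_0^\infty\frac{\dd x}{x}|F(x)|^2\left(1-\cos\frac{xd}{v\tau}\right).\nonumber
\end{align}
This determines the entire density profile of the impurity. In particular, Eq.~(\ref{eq:kick}) holds with $\sigma^2=G''(0)$, so that
\begin{equation}
\kappa=\frac{I\nu^2}{K}\left(\frac{\ell}{v\tau}\right)^2,\qquad I\ge8 .
\label{eq:ramp}
\end{equation}
The lower bound is attained by $f'(s)=(8/\pi)\sqrt{s(1-s)}$. Together with Eq.~(\ref{eq:mcguire}), this gives the fitted parameters in closed form for any $c$ at $g=\infty$.

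The fitted mass increases with $\tau$, from values near zero up to $\me$. It crosses the bare mass at
\begin{equation}
\tau_*=\frac{\ell}{v}\sqrt{\frac{I\nu^2}{K(\me^2/m^2-1)}}.
\end{equation}
For $\gamma\ll1$ this is $\tau_*=\sqrt{3I/4}\,\ell/v\ge\sqrt6\,\ell/v$, independently of $c$. In the window $\ell/v\ll\tau\ll1/\Omega$ the recoil disappears. The model~(\ref{eq:model}) then holds with the homogeneous values $\me$ and $(1-\nu)k$.

\subsection{Comparison with published simulations}

The parameters of Ref.~\cite{source} correspond to $\gamma\simeq0.33$, $\lambda^{-2}\simeq30$, and $\alpha/\lambda^2\simeq17\eta^2$. For $c=0.1g$, Eqs.~(\ref{eq:bog}) and (\ref{eq:Heff}) give $\Oe^2/\Omega^2\simeq0.89$, and the published fit gives $0.87/0.983\simeq0.885$. The limiting formulas~(\ref{eq:weakc}) and (\ref{eq:large}) give $\mb/m\simeq0.96$ and $0.99$, and the published value is $0.983$.

We do not count the last comparison as a confirmation. The recoil requires entanglement between the impurity and the gas, and Ref.~\cite{source} obtained nearly the same curve at this coupling without entanglement. Its deficit was traced to the density computed with three bosonic orbitals, and the estimated slope was $-0.594\,c/g$. The LDA profile gives a slope of only $+3\times10^{-4}c/g$. We cannot decide whether the larger slope survives in a larger basis. The two mechanisms can, however, be separated. The recoil in Eq.~(\ref{eq:weakc}) is even in $c$, and it is strongly reduced by a ramp of duration $\tau_*\simeq4$~ms. The effect of the density profile is odd in $c$ and persists for such a ramp.

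\section{Summary}
\label{sec:sum}

We have derived the effective one-body description of an impurity in a large trapped Bose gas. Its Hamiltonian contains the mass and the energy of the homogeneous polaron. Its initial state is broadened in momentum by the recoil from emitted phonons. Leaving out this broadening lowers the fitted mass and spring constant by the common factor $\sqrt{1+\kappa}$, which is also fixed by the homogeneous gas. A ramp that is long compared with $\ell/v$ and short compared with the trap period removes the effect and gives direct access to $\me$.

We have not treated a sudden quench in which both interactions are strong, nor the case $\nu>1$ in which the impurity is expelled. Unequal masses and finite temperature, which are relevant to the experiment of Ref.~\cite{catani}, are natural next steps.

\begin{widetext}
\appendix

\section{Perturbation theory for the homogeneous gas}
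\label{app:a}

We set $m=1$ in all appendices and write $\Delta=\omega+q^2/2$. The first-order wave function gives Eq.~(\ref{eq:w}). The energy to second order and its expansion in $P$ are
\begin{equation}
E(P)=\frac{P^2}{2}+c\rho-\frac{c^2}{2\pi}\int\dd q\,\dd\omega\,\frac{S(q,\omega)}{\Delta-Pq},\qquad
\me-1=\frac{c^2}{\pi}\int\dd q\,\dd\omega\,\frac{q^2S(q,\omega)}{\Delta^3}.
\end{equation}

For $\gamma\to0$ one has $S=\rho q^2\delta(\omega-\omega_q)/(2\omega_q)$ with $\omega_q^2=v^2q^2+q^4/4$. The substitution $|q|=2v\sinh s$ gives $\Delta=2v^2e^s\sinh s$. After adding both signs of $q$,
\begin{equation}
w(q)\,\dd q\to\frac{\alpha}{2\pi}\frac{e^{-2s}}{\sinh s}\,\dd s .
\label{eq:ws}
\end{equation}
It follows that
\begin{equation}
\sigma_0^2=\frac{2\alpha v^2}{\pi}\int_0^\infty e^{-2s}\sinh s\,\dd s=\frac{2\alpha v^2}{3\pi},\qquad
\me-1=\frac{2\alpha}{\pi}\int_0^\infty e^{-3s}\dd s=\frac{2\alpha}{3\pi},\qquad
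\epsilon=c\rho-\frac{\alpha v^2}{\pi}.
\end{equation}
The equation of state $\rho=\mu/g+\sqrt\mu/\pi$~\cite{lieb} turns the last expression into $\epsilon=\eta\mu+\eta(1-\eta)g\sqrt\mu/\pi$. Its derivative is the value of $\nu$ in Eq.~(\ref{eq:bog}).

For $g=\infty$ the density correlations are those of free fermions with the Fermi momentum $v=\pi\rho$~\cite{girardeau}. An excitation moves a fermion from $|p|<v$ to $|p'|>v$, so that $q=p'-p$ and $\Delta=p'q$. Then
\begin{equation}
\sigma_0^2=\frac{c^2}{4\pi^2}\int\frac{\dd p\,\dd p'}{p'^2}=\frac{c^2}{\pi^2},\qquad
\me-1=\frac{c^2}{2\pi^2}\int\frac{\dd p\,\dd p'}{p'^3(p'-p)}
=\frac{c^2}{\pi^2v^2}\int_0^1x\ln\frac{1+x}{1-x}\,\dd x=\frac{c^2}{\pi^2v^2}.
\end{equation}
Both limits satisfy Eq.~(\ref{eq:identity}).

\section{Second-order dynamics in the trap}
\label{app:b}

We write $H=h+H_B+V$. Here $h=P^2/2+U(y)$, $H_B$ describes the bosons, and $V=c[\hat n(y)-\rho(y)]$, with $\hat n$ the boson density. An expansion in $V$ is controlled for $c\to0$. It is also controlled for $\gamma\to0$ at fixed $\eta$ and $\lambda$, where $V$ scales as $\gamma^{1/4}$.

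Let $|j\rangle$ be the excited states of $H_B$, with excitation energies $\omega_j$ and real transition densities $n_j(y)=\langle j|\hat n(y)|0\rangle$. The impurity amplitude that accompanies $|0\rangle$ is $\phi+\phi^{(2)}$, and the one that accompanies $|j\rangle$ is $\phi_j$, where $\phi(t)=e^{-iht}\phi_0$ and
\begin{equation}
\phi_j(t)=-ic\int_0^t\dd s\,e^{-i(h+\omega_j)(t-s)}n_j\phi(s),\qquad
\phi^{(2)}(t)=-ic\sum_j\int_0^t\dd s\,e^{-ih(t-s)}n_j\phi_j(s).
\end{equation}
For any $N$, and to second order in $V$,
\begin{equation}
\langle y^2\rangle=\langle\phi|y^2|\phi\rangle+\sum_j\langle\phi_j|y^2|\phi_j\rangle+2\,\mathrm{Re}\langle\phi|y^2|\phi^{(2)}\rangle .
\label{eq:exact2}
\end{equation}
The first term is $\langle y^2\rangle_U$. We evaluate the others using the LDA, which near the center and after smoothing in $\omega$ reads
\begin{equation}
\sum_j\delta(\omega-\omega_j)\,n_j(y)n_j(y')\simeq\int\frac{\dd q}{2\pi}S(q,\omega)e^{iq(y-y')}.
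\label{eq:lda}
\end{equation}

{\it Soft modes.} The packet $\phi$ is a squeezed Gaussian, so its weights on the levels $e_a$ of $h$ decay exponentially. We keep the levels with $e_a-e_0<\Lambda/2$, where $\Lambda$ is a large multiple of $\Omega|\ln\lambda|$. The error is then a high power of $\lambda$. Modes with $\omega_j<\Lambda$ are phonons much longer than $\ell$, with $c^2\sum_jn_j^2\sim\alpha\Lambda^2$. They contribute $O(\alpha\ell^2\Lambda^2t^2)$ to Eq.~(\ref{eq:exact2}).

{\it Dressing and radiation.} For $\omega_j>\Lambda$ we define $D_j|a\rangle=c(h+\omega_j-e_a)^{-1}n_j|a\rangle$ on the retained levels. This operator obeys $(h+\omega_j)D_j-D_jh=cn_j$. The integrand of $\phi_j$ is therefore a total derivative, and
\begin{equation}
\phi_j(t)=-D_j\phi(t)+r_j(t),\qquad r_j(t)=e^{-i(h+\omega_j)t}D_j\phi_0 .
\label{eq:split}
\end{equation}
The first part is the dressing that follows the core. The second part is the radiation. Acting on $e^{iqy}|a\rangle$, the operator $h+\omega-e_a$ equals $\omega+q^2/2$ up to terms of order $q/\ell$ and $\Omega$. These are of relative size $\lambda$ and $\Omega/(vq)$. Equation~(\ref{eq:lda}) then gives
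\begin{equation}
\sum_jD_j|\phi_0\rangle\langle\phi_0|D_j^\dagger\simeq\int_{|q|>\Lambda/v}\dd q\,w(q)\,e^{iqy}|\phi_0\rangle\langle\phi_0|e^{-iqy}.
\label{eq:mixture}
\end{equation}
The phases $e^{-i\omega_jt}$ cancel in $\sum_j\langle r_j|y^2|r_j\rangle$, so this sum is the variance of the mixture~(\ref{eq:mixture}) evolved with $h$. Each member of the mixture has widths $\ell\ll R$ and $1/\ell\ll v$, and hence follows the classical trajectory $Y_q$. Energy conservation bounds $Y_q^2$ by a multiple of $q^2/\Omega^2$. Since $q^2w$ is integrable, the cutoff can be dropped, and we obtain the integral in Eq.~(\ref{eq:halo}).

{\it Remaining terms.} At small $q$ one has $w\sim\alpha/|q|$. Thus $\sum_j\|D_j\phi\|^2=O(\alpha|\ln\lambda|)$. The functions $D_j\phi$ are confined to $|y|\sim\ell$, so $\sum_j\|y^2D_j\phi\|^2=O(\alpha\ell^4|\ln\lambda|)$. By the Cauchy-Schwarz inequality, the dressing term and the cross term that Eq.~(\ref{eq:split}) produces in $\sum_j\langle\phi_j|y^2|\phi_j\rangle$ are both $O(\alpha\ell^2|\ln\lambda|)$.

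For the last term of Eq.~(\ref{eq:exact2}) we introduce the packet $\tilde\phi(s)=e^{ih(t-s)}y^2\phi(t)$ and the self-energy $\Sigma=-c\sum_jn_jD_j$. The equation for $D_j$ implies $\partial_s\langle D_j\tilde\phi|r_j\rangle=-i\langle cn_j\tilde\phi|r_j\rangle$. Therefore
\begin{equation}
\langle\phi|y^2|\phi^{(2)}\rangle=-i\int_0^t\dd s\,\langle\tilde\phi(s)|\Sigma|\phi(s)\rangle+\sum_j\Big[\langle D_j\tilde\phi(s)|r_j(s)\rangle\Big]_{s=0}^{s=t}.
\end{equation}
The boundary terms are again $O(\alpha\ell^2|\ln\lambda|)$. In the LDA, $\Sigma$ is the second-order energy of Appendix~\ref{app:a} at the local density. Its value at $y=P=0$ is a real constant, which drops out of the real part because $\langle\tilde\phi(s)|\phi(s)\rangle=\langle y^2\rangle_U$ is real. Its variation over the packet is of order $\alpha v^2\ell^2/R^2+\alpha/\ell^2\sim\alpha\Omega$, and contributes $O(\alpha\ell^2\Omega t)$. All these terms are thus $O(\alpha\ell^2\ln^2\lambda)$, which is small compared with $\alpha\ell^2/\lambda^2$. This establishes Eq.~(\ref{eq:halo}).

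{\it Anharmonicity of $U$.} In units $\ell=\Omega=1$ the LDA profile contains the term $\beta y^4$ with $\beta=(c/8)\,\partial^2\rho/\partial\mu^2$. To first order it shifts the breathing frequency from $2$ to $2+9\beta$, and changes $\langle y^2\rangle$ by $-3\beta\sin^2t$. Equation~(\ref{eq:fit}) then gives $\Oe=1+9\beta/2$ and $\mb\Oe=1+3\beta$. Hence $\mb=1-3\beta/2$, as stated in remark {\it iii)}.

\section{Phonon emission in the halo}
\label{app:c}

The halo forms in a time $1/v^2$. The emission rate found below is at most of order $\alpha v^2$. For $\alpha\ll1$ formation and emission are therefore well separated in time. Equation~(\ref{eq:mixture}) supplies the initial condition, and later emissions are independent events described by the golden rule, as in the kinetic theories of Refs.~\cite{burovski,gamayun}. Two-phonon processes and rescattering of emitted phonons are of higher order in $\sqrt\gamma$. The core is subsonic and does not radiate.

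Consider an impurity with momentum $p>0$ that emits a phonon $q=p-p'$. In this paragraph $\rho$ and $v$ are local values. Energy conservation, $q(p+p')/2=\omega_q$, gives $(p+p')^2=4v^2+(p-p')^2$, that is, $pp'=v^2$. Since $\omega_q>0$, a solution exists only for $p>v$. At this solution
\begin{equation}
\frac{q^2}{2\omega_q}=\frac{q}{p+p'},\qquad
\frac{\dd\omega_q}{\dd q}-p'=\frac{p^2+p'^2}{p+p'}-p'=\frac{pq}{p+p'}.
\end{equation}
The rate is
\begin{equation}
\Gamma=c^2\rho\int\dd q\,\frac{q^2}{2\omega_q}\,\delta\!\left(\frac{p^2}{2}-\frac{(p-q)^2}{2}-\omega_q\right)=\frac{c^2\rho}{p},
\end{equation}
which is Eq.~(\ref{eq:jump}).

For $\alpha\gg\lambda^2$ and fixed $q/v$, the mean free path $q^2/(c^2\rho)$ is much shorter than $R$. The impurity therefore leaves the center with $|p_0|=\min(|q|,v^2/|q|)<v$. Emission only lowers its energy, so the bound $Y_q^2\le q^2/\Oe^2$ allows us to take this limit under the integral over $q$. In the Thomas-Fermi profile $v(y)^2=v^2-\Omega^2y^2/2$, while along the orbit $p^2=p_0^2-(1-\eta)\Omega^2y^2$. Thus
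\begin{equation}
p^2-v(y)^2=p_0^2-v^2-\left(\tfrac12-\eta\right)\Omega^2y^2<0\qquad\text{for }\eta<\tfrac12 .
\end{equation}
The impurity never becomes supersonic again and never reaches the edge, where $v(y)=0$. Its trajectory is $Y_q=(p_0/\Oe)\sin\Oe t$. With Eq.~(\ref{eq:ws}) and $\sinh s_1=1/2$,
\begin{equation}
\sigma^2=\int\dd q\,w\,p_0^2=\frac{\alpha v^2}{2\pi}\left[4\int_0^{s_1}e^{-2s}\sinh s\,\dd s+\frac14\int_{s_1}^\infty\frac{e^{-2s}\,\dd s}{\sinh^3s}\right].
\end{equation}
We substitute $x=e^{-s}$ and use $x_1^2=1-x_1$, where $x_1=(\sqrt5-1)/2$. The two terms in the bracket become
\begin{equation}
2\int_{x_1}^1(1-x^2)\,\dd x=\frac23(1-x_1),\qquad
2\int_0^{x_1}\frac{x^4\,\dd x}{(1-x^2)^3}=\frac{x_1}{2}-\frac34-\frac98\ln x_1 .
\end{equation}
The corresponding bracket for $\sigma_0^2$ equals $4/3$. The ratio is Eq.~(\ref{eq:b}).

\section{Hydrodynamic description of a ramp}
\label{app:d}

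We keep the phonons with wave numbers below a scale $Q$, where $1/\ell\ll Q\ll1/\xi$. Shorter excitations follow the ramp adiabatically and are absorbed into $\epsilon$ and $\me$. The retained modes form a Luttinger liquid~\cite{haldane}, with a density fluctuation $n$ and a phase $\theta$ that obey $[n(x),\theta(x')]=i\delta(x-x')$:
\begin{equation}
H_{\mathrm{ph}}=\frac12\int\dd x\left[\rho u^2+\frac{\partial\mu}{\partial\rho}n^2\right],\qquad
u=\partial_x\theta,\qquad
\langle\theta(x,t)\theta(0,0)\rangle=\int\frac{\dd q}{4K|q|}e^{iqx-iv|q|t}.
\label{eq:LL}
\end{equation}
The polaron sees the chemical potential $\mu-ky^2/2+\hat\mu(y)$, where $\hat\mu=(\partial\mu/\partial\rho)n$. Expanding $\epsilon$ and dropping constants gives (cf.~\cite{sgk12,sgk16})
\begin{equation}
H=H_{\mathrm{ph}}+H_{\mathrm{eff}}+\nu(t)\hat\mu(y)+H'.
\label{eq:hydro}
\end{equation}
The coefficient of $\hat\mu$ is fixed by thermodynamics at all couplings.

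{\it Power counting.} The operator $H'$ collects the other allowed terms. A term linear in $u$ alone is excluded by parity. Backscattering transfers the momentum $2\pi\rho\gg Q$ and belongs to the eliminated modes. The leading terms in $H'$ are thus $Pu(y)$, $u(y)^2$, $\hat\mu(y)^2$, and first derivatives of $u$ and $\hat\mu$. The ramp emits phonons of wavelength $\sim\ell$. For these $\hat\mu\sim v/\ell$ and $u\sim P\sim1/\ell$, and they pass the impurity in a time $\ell/v$. During one passage $\nu\hat\mu$ accumulates a phase of order one, whereas $H'$ accumulates a phase of order $\lambda$. At fixed $\Omega t$ the phonons return from the edges a finite number of times. Virtual processes due to $H'$ shift the energy by a constant and the mass by a relative amount $Q\xi$. Radiation at the frequency $\Oe$ involves wavelengths $\sim R$, for which $Pu\sim\lambda\Omega$. Finally, the anharmonic part of $\epsilon$ is of order $\lambda^2\Omega$. Hence $H'$ can be dropped as $\lambda\to0$.

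{\it Removing the coupling.} Let $W=e^{i\nu(t)\theta(y)}$. This operator commutes with $y$ and equals unity before the ramp. It acts as
\begin{equation}
W^\dagger n(x)W=n(x)-\nu\delta(x-y),\qquad W^\dagger PW=P+\nu u(y),
\end{equation}
with the delta function smeared over $1/Q$. The first relation cancels $\nu\hat\mu(y)$ in Eq.~(\ref{eq:hydro}) up to a constant. The second generates only terms of the type $H'$. We are left with
\begin{equation}
W^\dagger HW-iW^\dagger\partial_tW\simeq H_{\mathrm{ph}}+H_{\mathrm{eff}}+\dot\nu(t)\,\theta(y).
\end{equation}
After the ramp $\dot\nu=0$, and the polaron evolves with $H_{\mathrm{eff}}$ alone.

{\it The recoil.} During the ramp $H_{\mathrm{eff}}$ can be neglected, because $\Omega\tau=O(\lambda)$. The coupling is linear in the phonon field. In the interaction picture the evolution operator is therefore $e^{-i\Theta(y)}$, up to a phase that does not depend on $y$, with
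\begin{equation}
\Theta(y)=\int_0^\tau\dd t\,\dot\nu(t)\,\theta(y,t).
\end{equation}
The operators $\Theta(y)$ at different points commute by reflection symmetry. Averaging over the Gaussian phonon vacuum with Eq.~(\ref{eq:LL}) gives $\langle e^{i\Theta(y')}e^{-i\Theta(y)}\rangle=e^{-G(y-y')}$, where
\begin{equation}
G(d)=\frac12\big\langle[\Theta(d)-\Theta(0)]^2\big\rangle=\int\frac{\nu^2\,\dd q}{4K|q|}\,|F(v|q|\tau)|^2(1-\cos qd).
\label{eq:G}
\end{equation}
This is Eq.~(\ref{eq:state}). The inhomogeneity of the gas affects only $|q|\lesssim1/R$, and changes $G$ by $O(\lambda^2)$. Since $G$ is real and even with $G(0)=0$, the ramp leaves $\langle y^2\rangle$ and $\langle yP+Py\rangle=0$ unchanged. It raises $\langle P^2\rangle$ by $G''(0)=I\nu^2/(2Kv^2\tau^2)$, which yields Eq.~(\ref{eq:ramp}).

As a check, at small $q$ one has $S=K|q|\delta(\omega-v|q|)/(2\pi)$, and at small $c$ one has $\nu=cK/(\pi v)$. Equation~(\ref{eq:w}) then gives $w=\nu^2/(4K|q|)$. This is the weight that appears in Eq.~(\ref{eq:G}), so the microscopic and hydrodynamic calculations agree where both apply.

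{\it The optimal ramp.} For $|r|<1$ the Bessel function $J_1$ satisfies $\int_0^\infty J_1(z)\cos(zr)\,\dd z=1$. We set $r=2s-1$, multiply by $f'(s)$, and integrate over $s$. The Cauchy-Schwarz inequality then gives
\begin{equation}
1=\left(\int_0^\infty J_1(z)\,\mathrm{Re}\big[e^{-iz}F(2z)\big]\dd z\right)^2
\le\int_0^\infty\frac{J_1(z)^2}{z}\dd z\int_0^\infty z|F(2z)|^2\dd z=\frac12\cdot\frac I4 .
\end{equation}
Thus $I\ge8$. Equality holds for $e^{-iz}F(2z)=2J_1(z)/z$, which corresponds to $f'(s)=(8/\pi)\sqrt{s(1-s)}$.

\end{widetext}

\end{document}
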